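\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title{Classification of quadrirational Yang-Baxter maps\\ and symmetries of equations on quad-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a 3D consistent scalar quad equation with a connected $d$-parameter symmetry group yields a Yang-Baxter map on the lattice $\mathbb{Z}^{d+1}$, for every $d$. Conversely, every quadrirational Yang-Baxter map of $\CP\times\CP$ arises from such an equation with $d=1$. The converse follows from a classification of these maps modulo the diagonal M\"obius action, which covers all subclasses and does not assume reversibility. The known list of ten maps of subclass [2:2] turns out to be incomplete, subclass [1:2] contains no solutions, and subclass [1:1] consists of three families.
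\end{abstract}

\section{Introduction}

The study of maps $R:X\times X\to X\times X$ satisfying the Yang-Baxter (YB) relation
\begin{equation}\label{YB}
R^{23}R^{13}R^{12}=R^{12}R^{13}R^{23}
\end{equation}
was proposed by Drinfeld \cite{Dr}. For birational maps the first case is $X=\CP$, and the natural non-degeneracy condition is quadrirationality. Adler, Bobenko and Suris \cite{ABS1} divided the quadrirational maps into the subclasses [1:1], [1:2] and [2:2]. They reduced the last one to five normal forms $F_I,\dots,F_V$ by independent M\"obius transformations of the four variables.

Papageorgiou, Tongas and Veselov \cite{PTV} obtained YB maps from 3D consistent equations on quad-graphs \cite{ABS2}, taking the invariants of a one-parameter symmetry group as variables. They recovered all five normal forms, and for the discrete potential KdV (dpKdV) equation they also used groups of dimension two and three. Further versions of the method appear in \cite{PT,KP}, and the passage from maps back to equations is studied in \cite{KN}.

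Two problems were left open in \cite{PTV}. The first is to find the construction, and the dimension of the lattice, for a general multi-parameter group. The second comes from the fact that only the diagonal M\"obius action respects (\ref{YB}). Veselov \cite{V} stated it as the problem of classifying all quadrirational YB maps modulo this action. The best result known to us is Theorem 2 of Papageorgiou, Suris, Tongas and Veselov \cite{PSTV}. It lists ten families of reversible maps of subclass [2:2], namely $F_I,\dots,F_V$ and $H_I$, $H_{II}$, $H_{III}^A$, $H_{III}^B$, $H_V$.

A simple example shows that this list must be enlarged. Write dpKdV in the form
\[
\Big(f_{12}-f+\frac{\gamma_1+\gamma_2}{2}\Big)\Big(f_1-f_2+\frac{\gamma_1-\gamma_2}{2}\Big)=\alpha_1-\alpha_2 .
\]
The symmetry $f\mapsto f+(-1)^{n_1+n_2}\varepsilon$ has the invariants
\[
x=f+f_1+\tfrac{\gamma_1}{2},\quad y=f_1+f_{12}+\tfrac{\gamma_2}{2},\quad
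u=f_2+f_{12}+\tfrac{\gamma_1}{2},\quad v=f+f_2+\tfrac{\gamma_2}{2}.
\]
They are related by the reversible YB map
\[
u=y+\gamma_1-\gamma_2+\frac{\alpha_1-\alpha_2}{x-y-\gamma_1},\qquad
v=x+\frac{\alpha_1-\alpha_2}{x-y-\gamma_1}.
\]
Unless $\gamma\equiv0$, this map is equivalent to none of the ten (Remark \ref{new}).

In this paper we solve both problems, for maps and equations depending rationally on parameters from an irreducible variety. The symmetry method works for connected groups of any dimension (Theorem \ref{red}). The quadrirational YB maps are exactly the twelve families of Table \ref{list} (Theorem \ref{class}). Each of them comes from a multi-affine equation with a one-parameter symmetry group, now up to the diagonal action (Theorem \ref{conv}).

Section \ref{s2} contains the definitions, section \ref{s3} treats multi-parameter groups, and section \ref{s4} gives the classification. We end with some open questions.

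\section{Multi-dimensional consistency and YB maps}\label{s2}

Lattice parameters $\lambda,\mu,\dots$ belong to an irreducible complex variety $\Lambda$, possibly a point. Everything depends on them rationally, and all statements concern generic values. We allow $\Lambda$ to be replaced by an open subset or by an irreducible finite cover of one.

\subsection{Quad equations and their symmetry groups}

A \emph{quad equation} is a relation between four points $f,f_1,f_2,f_{12}$ of an irreducible variety $X$ which can be solved rationally for each of them. The edges $(f,f_1)$, $(f_2,f_{12})$ carry the label $\lambda$, and the other two edges carry $\mu$. The equation is \emph{scalar} if $X=\CP$, in which case it is multi-affine.

A \emph{path} is a sequence $(f^0,\dots,f^n)$ in $X$ with labels $\lambda_1,\dots,\lambda_n$ on its edges. The \emph{flip} $\sigma_i$ takes $(f^{i-1},f^i,f^{i+1})$ as $(f,f_1,f_{12})$, replaces $f^i$ by $f_2$, and interchanges $\lambda_i$ and $\lambda_{i+1}$. Flips are birational, and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$. The equation is \emph{consistent} if
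\[
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 .
\]
This is 3D consistency with initial data $f,f_1,f_{12},f_{123}$, in the braid form used in \cite{PT}.

Let $G$ be a connected linear algebraic group with an action $\pi$ on $X$. Let $\theta_\lambda$ be an algebraic family of commuting automorphisms of $G$, which describe the lattice shifts. An element $g$ acts on the $i$-th vertex of a path by $\pi(\theta_{\lambda_i}\cdots\theta_{\lambda_1}g)$. We call $G$ a \emph{symmetry group} if this action commutes with the flips. We always assume that it is effective, that is, only $g=1$ acts trivially on all paths.

\subsection{Quadrirational YB maps}

Let $R(\lambda,\mu):(x,y)\mapsto(u,v)$ be a family of birational maps of $\CP\times\CP$. It is a \emph{YB map} if (\ref{YB}) holds with $R^{ij}=R(\lambda_i,\lambda_j)$. Equivalently, $(x,y)\mapsto(v,u)$ satisfies the braid relation. It is \emph{reversible} if $R^{21}(\mu,\lambda)R(\lambda,\mu)=\id$. Two YB maps are \emph{equivalent} if they are conjugate by $\phi_\lambda\times\phi_\mu$ with $\phi_\lambda\in PGL_2$.

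As in \cite{ABS1}, we call $R$ \emph{quadrirational} if its companions $(x,v)\mapsto(u,y)$ and $(u,y)\mapsto(x,v)$ are birational, $u$ depends on $y$, and $v$ depends on $x$. Then
\[
u=A_{\lambda\mu}(y)\,x,\qquad v=B_{\lambda\mu}(x)\,y,
\]
where $A$ and $B$ are non-constant $2\times2$ matrix polynomials, defined up to a factor and acting by M\"obius transformations. Their degrees $m,n$ define the subclass $[m{:}n]$, and $m,n\le2$ by \cite{ABS1}. The family $R^{21}(\mu,\lambda)$ is again a YB map, with $m$ and $n$ interchanged.

Write $A_{ij}=A_{\lambda_i\lambda_j}$, and similarly for other functions. The first and third components of (\ref{YB}) give the Lax relations of Suris and Veselov \cite{SV}, which hold in $PGL_2$:
\begin{align}
A_{13}(z)A_{12}(y)&=A_{12}(y')A_{13}(z'), & (y',z')&=R(\lambda_2,\lambda_3)(y,z),\label{LA}\\
B_{13}(x)B_{23}(y)&=B_{23}(v)B_{13}(u), & (u,v)&=R(\lambda_1,\lambda_2)(x,y).\label{LB}
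\end{align}

\subsection{Conservation laws and potentials}

Let $(G,*)$ be the group $\C$ or $\C^*$, and suppose that a quadrirational map satisfies
\begin{equation}\label{law}
\theta_\mu(x)*y=\theta_\lambda(v)*u
\end{equation}
for some automorphisms $\theta_\lambda$ of $G$. Then the four formulas
\begin{equation}\label{pot}
f_1=\theta_\lambda(f)*x,\quad f_{12}=\theta_\mu(f_1)*y,\quad
f_2=\theta_\mu(f)*v,\quad f_{12}=\theta_\lambda(f_2)*u
\end{equation}
are compatible and define a relation between $f,f_1,f_2,f_{12}$.

\begin{lem}\label{potl}
This relation is a scalar quad equation with symmetry group $G$ and invariants $x,y,u,v$. It is consistent if and only if $R$ is a YB map.
\end{lem}

\begin{proof}
Any three vertices give two adjacent edge variables. These determine the other two, and hence the fourth vertex. Translation of $f$ by $g$, of $f_1$ by $\theta_\lambda(g)$, and so on, preserves $x,y,u,v$. Finally, a path is determined by $f^0$ and its edge variables. A flip fixes $f^0$ and acts on two consecutive edge variables by $(x,y)\mapsto(v,u)$.
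\end{proof}

\section{Multi-parameter symmetry groups and the dimension of the lattice}\label{s3}

\subsection{Invariants along auxiliary directions}

We remove the group by means of a path in auxiliary directions, and transport this path by the cabling of braids. Fix labels $\omega=(\omega_1,\dots,\omega_k)$ and call a path $F\in X^{k+1}$ with these labels a \emph{frame}. Suppose that $G$ has a dense orbit on frames, containing a frame $F^*$ with trivial stabilizer.

For a path $(F,w)$ with labels $(\omega,\lambda)$, let $I_\lambda(F,w)\in X$ be the last vertex of the unique $G$-equivalent path that begins with $F^*$. This function generates the field of invariants of such paths. The map $\sigma_1\cdots\sigma_k$ turns $(F,w)$ into a path with labels $(\lambda,\omega)$, whose last $k+1$ vertices form a new frame $F_\lambda$. For a path $(F,w_1,\dots,w_n)$ with labels $(\omega,\lambda_1,\dots,\lambda_n)$ we put
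\[
F^0=F,\qquad x_i=I_{\lambda_i}(F^{i-1},w_i),\qquad F^i=(F^{i-1})_{\lambda_i},
\]
where $F^i$ is computed from $(F^{i-1},w_i)$. The $x_i$ are invariants, and $(F,x_1,\dots,x_n)$ are birational coordinates on the space of paths.

Take $n=2$ and write $(x,y)=(x_1,x_2)$. The flip $\sigma_{k+1}$ fixes $F$ and commutes with $G$. It therefore has the form $(F,x,y)\mapsto(F,v,u)$, where $u,v$ do not depend on $F$. This defines $R(\lambda,\mu)$.

\begin{prop}\label{gen}
If the equation is consistent, then $R$ is a birational YB map of $X\times X$ with birational companions.
\end{prop}

\begin{proof}
The map $\beta=(\sigma_2\cdots\sigma_{k+1})(\sigma_1\cdots\sigma_k)$ moves the first two labels $\lambda_i$ through the frame, and $F^2$ consists of the vertices $2,\dots,k+2$ of the resulting path. The braid relations give $\beta\sigma_{k+1}=\sigma_1\beta$. Hence $\sigma_{k+1}$ does not change $F^2$.

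Let $n=3$. Then $\sigma_{k+1}$ fixes $x_3$ and acts on $(x_1,x_2)$ by $(x,y)\mapsto(v,u)$. The flip $\sigma_{k+2}$ fixes $x_1$ and $F^1$, so it acts in the same way on $(x_2,x_3)$. The braid relation between these two flips is the YB relation.

Let $n=2$. The data $(F,x,v)$ determine $w_1$ and its flipped value, so the equation determines $w_2$. Thus $x,v$ generate the invariants. Next apply $\beta$, obtaining a path $(f,f_1,F^2)$ whose flip $\sigma_1$ is $(f,f_2,F^2)$. Since $G$ acts freely on the dense orbit containing $F^2$, the pair $(F^2,y)$ determines $f_1$, and $(F^2,u)$ determines $f_2$. The equation then determines $f$. Thus $u,y$ also generate the invariants.
\end{proof}

\subsection{Scalar equations}

For scalar equations a suitable frame always exists.

\begin{lem}\label{free}
Let $X=\CP$ and $\dim G=d\ge1$. A generic path with $d$ vertices and generic labels has trivial stabilizer. Its orbit is therefore dense.
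\end{lem}

\begin{proof}
We first show that the stabilizer is finite. Let $\xi_i\in\mathfrak g^*$ be the infinitesimal displacement of the $i$-th vertex. Suppose that $\xi_0,\dots,\xi_j$ are dependent on generic paths, with $j\le d-1$ minimal. Passing to subpaths, we see that each $\xi_i$ with $i\ge j$ is a combination of the preceding $j$ covectors. Fix the first $j$ vertices and their labels generically, and choose $\eta\ne0$ annihilated by $\xi_0,\dots,\xi_{j-1}$. Then $\eta$ acts trivially on every continuation of this path.

Let $\mathfrak k_i\subset\mathfrak g$ be the subspace acting trivially on the vertices of index $\ge i$ of all paths. We have $\theta_\lambda\mathfrak k_{i+1}\subset\mathfrak k_i\subset\mathfrak k_{i+1}$, so all $\mathfrak k_i$ equal $\mathfrak k_0=0$. But the image of $\eta$ under a product of the $\theta$'s lies in $\mathfrak k_1$, a contradiction. The same argument applies to any connected $\theta$-stable subgroup, with $d$ replaced by its dimension.

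Note that every $\theta$-stable subgroup of $\ker\pi$ is trivial. Suppose first that $\pi(G)=PGL_2$. Then the radical and the centre of $G$ are trivial, so $G$ is a product of simple groups and $\pi$ is the projection to one of them. The $\theta_\lambda$ permute the factors in a way independent of $\lambda$. This permutation is a single cycle, by effectiveness. Hence $G=(PGL_2)^{d/3}$, and each factor acts on exactly three of $d$ consecutive vertices. The claim follows.

Otherwise we may assume that $\pi(G)$ consists of affine maps. The second derived group of $G$ is then trivial, so $G$ is solvable. Its unipotent radical $U$, of dimension $j$, acts on the first $j$ vertices by translations with finite stabilizer. This action on $\C^j$ is therefore simply transitive, and the stabilizer in $G$ of a point of $\C^j$ is a torus $T\cong G/U$ of rank $d-j$.

The torus acts on the $i$-th vertex with multiplier $\chi\theta^i$. Here $\chi$ is a character and $\theta$ is the induced automorphism of the character lattice, which is independent of $\lambda$. A semisimple affine map with multiplier $1$ is trivial, so effectiveness implies that the $\chi\theta^i$ generate the lattice. By the Cayley-Hamilton theorem and $\det\theta=\pm1$, any $d-j$ consecutive ones already generate it. Thus only the identity of $T$ fixes generic values of the next $d-j$ vertices.
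\end{proof}

Proposition \ref{gen} and Lemma \ref{free} give our first main result.

\begin{thm}\label{red}
Let a consistent scalar quad equation have a symmetry group of dimension $d\ge1$. Extend it to $\mathbb Z^{d+1}$ by $d-1$ auxiliary directions with generic parameters $\omega$. The field of invariants of the paths with labels $(\omega,\lambda)$ is generated by one function. These functions are related by a birational YB map of $\CP\times\CP$ with birational companions. Shorter paths with generic labels have no non-constant invariants.
\end{thm}

\begin{expl}
For $d=1$ this is the edge construction of \cite{PTV}. The full group of dpKdV has $d=3$. It acts by $f\mapsto \varepsilon f+\varepsilon'$ on even vertices and by $f\mapsto\varepsilon^{-1}f+\varepsilon''$ on odd ones. The invariants of the path $(f,f_1,f_{12},f_{123})$ are generated by $(f_1-f_3)/(f_2-f_3)$, and we recover the Harrison map on $\mathbb Z^4$ found in \cite{PTV}.
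\end{expl}

\section{Classification of quadrirational YB maps}\label{s4}

In Table \ref{list} the letters $\alpha,\gamma,p,q,t,w$ denote rational functions on $\Lambda$. A subscript $1$ or $2$ denotes the value at $\lambda$ or $\mu$. The rows $M_I$ and $L$ use
\begin{equation}\label{abc}
a=\frac{t_2(p_1-p_2)}{p_1-q_2},\qquad
b=\frac{t_2(p_2-q_1)}{t_1(p_1-q_2)},\qquad
c=\frac{q_1-q_2}{t_1(p_1-q_2)},
\end{equation}
where $p\not\equiv q$ are non-constant and $t\not\equiv0$. In the row $L$ either
\begin{equation}\label{e}
e=0,\qquad\text{or}\qquad a+b+c\equiv1\ \text{ and }\ e=(1-c)w_2-(1-a)w_1 .
\end{equation}
The function $\alpha$ is non-constant, $\gamma\not\equiv0$ in $F_{III}^\gamma$, and $pq\not\equiv0$ in $M_{II}$.

\begin{table}[ht]
\caption{The quadrirational YB maps.}\label{list}
\centering\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lll}\hline
 & Map & Conservation law\\ \hline
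$F_I$ & $u=\alpha_1yP,\ v=\alpha_2xP,\ P=\frac{(1-\alpha_2)x+\alpha_2-\alpha_1+(\alpha_1-1)y}{\alpha_2(1-\alpha_1)x+(\alpha_1-\alpha_2)xy+\alpha_1(\alpha_2-1)y}$ & $xu/\alpha_1=yv/\alpha_2$\\
$H_I$ & $u=y/P,\ v=xP,\ P=\frac{(1-\alpha_2)xy+(\alpha_2-\alpha_1)y+\alpha_2(\alpha_1-1)}{(1-\alpha_1)xy+(\alpha_1-\alpha_2)x+\alpha_1(\alpha_2-1)}$ & $xy=uv$\\
$F_{II}$ & $u=yP/\alpha_1,\ v=xP/\alpha_2,\ P=\frac{\alpha_1x-\alpha_2y+\alpha_2-\alpha_1}{x-y}$ & $\alpha_1xu=\alpha_2yv$\\
$H_{II}$ & $u=\frac{y}{\alpha_1}\,\frac{\alpha_1x+\alpha_2y-\alpha_2}{x+y-1},\ v=\frac{x}{\alpha_2}\,\frac{\alpha_1x+\alpha_2y-\alpha_1}{x+y-1}$ & $\alpha_1x+\alpha_2y=\alpha_1u+\alpha_2v$\\
$F_{III}^\gamma$ & $u=\frac{\gamma_1}{\gamma_2\alpha_1}\,yP,\ v=xP/\alpha_2,\ P=\frac{\alpha_1x-\alpha_2\gamma_1y}{x-\gamma_1y}$ & $\alpha_1xu/\gamma_1=\alpha_2yv/\gamma_2$\\
$H_{III}^B$ & $u=y/P,\ v=xP,\ P=\frac{\alpha_1xy+1}{\alpha_2xy+1}$ & $xy=uv$\\
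$F_{IV}$ & $u=yP,\ v=xP,\ P=1+\frac{\alpha_2-\alpha_1}{x-y}$ & $xu=yv$\\
$F_V^\gamma$ & $u=y+\gamma_1-\gamma_2+P,\ v=x+P,\ P=\frac{\alpha_1-\alpha_2}{x-y-\gamma_1}$ & $x+u-\gamma_1=y+v-\gamma_2$\\
$H_V$ & $u=y-P,\ v=x+P,\ P=\frac{\alpha_1-\alpha_2}{x+y}$ & $x+y=u+v$\\ \hline
$M_I$ & $u=xy/v,\ v=a+bx+cxy$ & $xy=uv$\\
$M_{II}$ & $u=xy/v,\ v=p_2+q_1x(y-p_2)$ & $xy=uv$\\
$L$ & $u=ax+(1-ct_1)y-t_1e,\ v=(b+ct_2)x+cy+e$ & $t_2x+y=u+t_1v$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{class}
Every map in Table \ref{list} is a quadrirational YB map, and every quadrirational YB map is equivalent to one of them. The first nine rows have subclass {\rm[2:2]} and the last three have subclass {\rm[1:1]}. All are reversible, except $M_{II}$ with $pq\not\equiv1$.
\end{thm}

The proof occupies the next three subsections.

\subsection{The subclass [2:2] and pencils of conics}

For two distinct smooth conics, the \emph{conic map} $C$ sends a pair of points, one on each conic, to the other two intersection points of the line joining them. We use the following results of \cite[Theorems 1, 2 and section 2]{ABS1}.
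\begin{itemize}
\item Every quadrirational map of subclass [2:2] becomes a conic map after independent M\"obius transformations of $x,y,u,v$.
\item The conic maps between the members of one pencil form a reversible YB map. For the five projective types of pencils these are $F_I,\dots,F_V$.
\end{itemize}
Here $F_{III}$ is $F_{III}^\gamma$ with $\gamma=1$, and $F_V$ is $F_V^\gamma$ with $\gamma=0$. Table \ref{pencils} gives parametrizations in which $C$ takes these forms, as one checks from the equation of a chord.

\begin{table}[ht]
\caption{Pencils of conics and their groups ($\varepsilon$ is a constant).}\label{pencils}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}\hline
Type & Conic with parameter $\alpha$ & Images of $x$ under $\Gamma$\\ \hline
I & $\big(\frac{x-\alpha}{x^2-\alpha},\frac{x(x-\alpha)}{x^2-\alpha}\big)$ & $x,\ \frac{\alpha}{x},\ \frac{x-\alpha}{x-1},\ \frac{\alpha(x-1)}{x-\alpha}$\\
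II & $(x,\alpha x(x-1))$ & $x,\ 1-x$\\
III & $(x,\alpha x^2)$ & $\varepsilon x,\ \varepsilon/(\alpha x)$\\
IV & $(x,x^2-\alpha x)$ & $x$\\
V & $(x,x^2+\alpha)$ & $\pm x+\varepsilon$\\ \hline
\end{tabular}
\end{table}

Let $\Gamma$ be the group of projective transformations preserving every member of the pencil. If the pencil is spanned by quadratic forms $N$ and $Q$, with $N$ non-degenerate, then $\Gamma$ is the centralizer of $N^{-1}Q$ in $SO(N)$. For the five Jordan forms this centralizer is $\mathbb Z_2^2$, $\mathbb Z_2$, $O(2)$, $\{1\}$ and $\C\rtimes\mathbb Z_2$ respectively. This gives the last column of Table \ref{pencils}.

\begin{prop}\label{twist}
Up to equivalence, the YB maps of subclass {\rm[2:2]} are exactly
\begin{equation}\label{tw}
R(\lambda,\mu)=(s_\mu\times\id)\circ C(Q_\lambda,Q_\mu)\circ(\id\times s_\lambda^{-1}),
\end{equation}
where $Q_\lambda$ is a non-constant family of conics in one pencil and the $s_\lambda\in\Gamma$ commute with each other. All these maps are reversible.
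\end{prop}

\begin{proof}
Each $s_\lambda\times s_\lambda$ commutes with $C$. Hence $\id\times s_{\lambda_1}^{-1}\times(s_{\lambda_1}s_{\lambda_2})^{-1}$, with the labels read in their current order, conjugates the two braid generators of (\ref{tw}) into those of $C$. So (\ref{tw}) is a reversible YB map. This is an abelian twist in the sense of \cite{Re}; the case of involutions is Proposition 2 of \cite{PSTV}.

For the converse, identify $\CP$ with the conic $N=\{\det=0\}$ in the plane $\mathbb P(\mathfrak{sl}_2)$ by sending a nilpotent matrix to its kernel. For $X\in N$ and $Y\notin N$, the matrix $YXY^{-1}$ is a combination of $X$ and $Y$. Thus $Y$ acts on $N$ by sending $X$ to the second intersection point of the line $XY$.

Fix $\lambda_1$. By the first result quoted above,
\[
A_{12}(y)=g_2Y(y),\qquad A_{13}(z)=g_3Z(z),
\]
where $g_j\in PGL_2$ and $Y,Z$ parametrize smooth conics $Q_2,Q_3\ne N$ in $\mathbb P(\mathfrak{sl}_2)$. The matrices $A_{1j}$ span the space $\{M:\tr(g_j^{-1}M)=0\}$, which determines $g_j$. Let $s_j$ denote conjugation by $g_j$.

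\emph{Step 1.} For generic $\eta$, the curve $y'=\eta$ is irreducible, of degree $1$ in $y$ and degree $2$ in $z$. By (\ref{LA}), the form
\[
W(y,z)=\tr\big(g_3^{-1}A_{12}(\eta)^{-1}A_{13}(z)A_{12}(y)\big)
\]
of bidegree $(2,2)$ vanishes on this curve. It therefore also vanishes on a line $y=y_1$. This means that $A_{12}(y_1)g_3^{-1}A_{12}(\eta)^{-1}$ is trace-orthogonal to all $A_{13}(z)$, so it is proportional to $g_3^{-1}$. Hence
\[
A_{12}(\eta)=g_3A_{12}(y_1)g_3^{-1}.
\]
Thus $s_3$ preserves the conic $A_{12}(\CP)$ and its span. It follows that $g_2g_3=g_3g_2$ in $PGL_2$ and $s_3Q_2=Q_2$. Interchanging $\lambda_2$ and $\lambda_3$ gives $s_2Q_3=Q_3$.

\emph{Step 2.} Put $Y=Y(y)$, $Z=s_2^{-1}Z(z)$, $Y'=s_3^{-1}Y(y')$ and $Z'=Z(z')$. Then $Y,Y'\in Q_2$ and $Z,Z'\in Q_3$, and (\ref{LA}) becomes
\begin{equation}\label{ZY}
ZY=Y'Z'\quad\text{in }PGL_2 .
\end{equation}
The traceless part of $ZY$ is $\frac12[Z,Y]$, the pole of the line through $Y$ and $Z$. So the four points are collinear. We have $Y'\ne Y$ because $y'$ depends on $z$, and $Z'\ne Z$ because $z'$ depends on $y$. If $Q_2=Q_3$, then $Y'=Z$ and $y'$ does not depend on $y$, which is impossible. Hence $Q_2\ne Q_3$, and $R(\lambda_2,\lambda_3)$ has the form (\ref{tw}).

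\emph{Step 3.} The line through $Y$ and $Z$ is a generic line of the plane. After a conjugation it consists of the matrices $\left(\begin{smallmatrix}0&\tau\\1&0\end{smallmatrix}\right)$ and meets $N$ at $\tau=0,\infty$. In this coordinate (\ref{ZY}) reads $\tau_Y\tau_{Y'}=\tau_Z\tau_{Z'}$. The restrictions of $N,Q_2,Q_3$ to the line are therefore linearly dependent.

If the three conics were independent, a generic line would be a component of a conic in their net. But $N$ is smooth, so the singular conics of the net form a curve and contain only a one-parameter family of lines. Hence $Q_3$ lies in the pencil spanned by $N$ and $Q_2$.

Now let $\lambda_2,\lambda_3$ vary, keeping $\lambda_1$ fixed. All the conics $Q_\mu$ lie in one pencil. Each $s_\mu$ preserves infinitely many of its members, and hence all of them. The $s_\mu$ commute by Step 1.
\end{proof}

It remains to list the commuting families $s_\lambda$. Since $\Lambda$ is irreducible, such a family lies in one component of $\Gamma$.

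The identity component gives $F_I$, $F_{II}$, $F_{IV}$, the map $F_{III}^\gamma$ with $s_\lambda(x)=x/\gamma(\lambda)$, and the map $F_V^\gamma$ with $s_\lambda(x)=x-\gamma(\lambda)$.

In any other component an element commutes with at most two elements of that component, so $s_\lambda$ is constant. We may conjugate it by a projective transformation preserving the pencil; in type I the permutations of the base points act transitively on the three involutions. This leaves $\alpha/x$, $1-x$, $-1/(\alpha x)$ and $-x$ in types I, II, III and V. Substitution in (\ref{tw}) gives $H_I$, $H_{II}$, $H_{III}^B$ and $H_V$.

\begin{rem}\label{new}
The element $g\in PGL_2$ determined by the span of $A_{\lambda\mu}$ changes only by conjugation under equivalence. For (\ref{tw}) it is the restriction of $s_\mu$ to $Q_\lambda$. All ten families of \cite{PSTV} have $g^2=1$; in particular $H_{III}^A$ is $F_{III}^\gamma$ with $\gamma=-1$. Hence $F_{III}^\gamma$ with $\gamma^2\not\equiv1$ and $F_V^\gamma$ with $\gamma\not\equiv0$ are missing from that list, even when $\gamma$ is constant. The argument of \cite{PSTV} is written out for type I, where $\Gamma$ is finite, and uses only involutions in the other types.
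\end{rem}

\subsection{The subclasses [1:1] and [1:2]}

Replacing $R$ by $R^{21}$ if necessary, we assume that $A$ has degree one. We shall find that $B$ then has degree one as well, so nothing is lost by this assumption.

\begin{lem}\label{line}
There is a M\"obius coordinate $\xi=\varphi_\lambda(x)$, independent of $\mu$, in which $A_{\lambda\mu}(y)$ takes one of the forms
\[
\text{\rm(i)}\ \ \xi\mapsto t\xi+h(y),\qquad
\text{\rm(ii)}\ \ \xi\mapsto h(y)/\xi,\qquad
\text{\rm(iii)}\ \ \xi\mapsto\rho'+h(y)(\xi-\rho).
\]
Here $h$ is a non-constant M\"obius function, and $h,t,\rho,\rho'$ may depend on $\lambda,\mu$. In {\rm(iii)} either $\rho=\rho'=0$, or $\rho'$ is non-constant in $\mu$.
\end{lem}

\begin{proof}
A line of matrices through the identity is a commutative algebra. Hence the line $A_{1j}(\CP)$ is the closure of a coset $g_jS_j=T_jg_j$, where $S_j$ and $T_j$ are conjugate one-dimensional subgroups of $PGL_2$. Let $\Sigma_j$ and $\Sigma_j'$ be their sets of fixed points. Every $A_{1j}(y)$ induces the same bijection $\Sigma_j\to\Sigma_j'$. Put $M=A_{13}(z)A_{12}(y)$.

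Suppose that $\Sigma_3\cap\Sigma_2'=\emptyset$. Let $K,K'$ be traceless matrices generating the algebras of $S_3$ and $T_2$. They have no common eigenvector, so they generate the full matrix algebra, and $1,K,K',KK'$ are linearly independent. Then $(y,z)\mapsto M$ is a Segre embedding. By (\ref{LA}) it maps the curve $y'=\mathrm{const}$ into a line, so this curve is a ruling. This is impossible, since $y'$ depends on both $y$ and $z$.

Suppose that $S_3=T_2$. This group is then independent of $\lambda_2$ and $\lambda_3$, and $A$ normalizes it. If it is unipotent we get (i). If it is a torus we get (ii), or (iii) with $\rho=\rho'=0$.

In the remaining case $S_3$ and $T_2$ are tori with exactly one common fixed point $o$. It lies in both finite sets $\Sigma_3$ and $\Sigma_2'$, so it depends on neither $\lambda_2$ nor $\lambda_3$. Write $\Sigma_j=\{o,\rho_j\}$ and $\rho_j'=A_{1j}(y)\rho_j$. By (\ref{LA}),
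\[
M^{-1}\rho_3'=A_{12}(y)^{-1}\rho_3,\qquad M^{-1}\rho_2'=A_{13}(z')^{-1}\rho_2 .
\]
These are non-constant functions of $y$ and of $z'$, because $\rho_3\notin\Sigma_2'$ and $\rho_2\notin\Sigma_3'$. As $y$ and $z'$ are independent, $\rho_2'\ne\rho_3'$. So $\rho_j'$ varies with $\lambda_j$, and the constant point $o\in\Sigma_j'$ must be $A_{1j}(y)o$. Sending $o$ to infinity gives (iii).
\end{proof}

In the three cases (\ref{LA}) implies, respectively,
\begin{equation}\label{hl}
\begin{aligned}
t_{13}h_{12}(y)+h_{13}(z)&=h_{12}(y')+t_{12}h_{13}(z'),\\
h_{13}(z)/h_{12}(y)&=h_{12}(y')/h_{13}(z'),\\
h_{13}(z)\,h_{12}(y)&=h_{12}(y')\,h_{13}(z').
\end{aligned}
\end{equation}
Let $y_0$ be the pole of $h_{12}$, or its zero in cases (ii) and (iii). By (\ref{hl}), either $y'$ or $z'$ is constant along the line $y=y_0$. There are finitely many such lines, and they depend only on $\lambda_2,\lambda_3$. Hence $y_0$ does not depend on $\lambda_1$. After an equivalence we may therefore assume that $h$ is affine in case (i), and that $h(y)=\kappa y$ with $\kappa=\kappa_{\lambda\mu}$ in the other two cases. We now use the fact that $v$ has degree one in $y$.

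\medskip\noindent\emph{Case} (i). By (\ref{hl}), $v$ is an affine combination of $x,y,u$ with non-zero coefficients. If $\varphi$ were not affine, then $u=\varphi^{-1}(t\varphi(x)+h(y))$ would have a pole at a finite $y$ and be finite at $y=\infty$. Then $v$ would have two poles in $y$. So $\varphi$ is affine, and $R$ is an affine map. Fix $\lambda_1$ in (\ref{hl}), write $t(\mu)=t_{\lambda_1\mu}$, and take $h_{\lambda_1\mu}$ as the new coordinate on the line labelled $\mu$. We obtain
\begin{equation}\label{aff}
R\ \text{ is affine},\qquad t(\mu)x+y=u+t(\lambda)v .
\end{equation}

\noindent\emph{Case} (ii). Here $\varphi(u)\varphi(x)=\kappa y$ and $v=\kappa'xu/y$ with $\kappa'\ne0$. For $v$ to have degree one in $y$ we need $u|_{y=0}=0$ or $u|_{y=\infty}=\infty$. That is, $\varphi(0)=0$ or $\varphi(\infty)=\infty$. Inverting all the variables and $\varphi$ interchanges these conditions, so we may take $\varphi(x)=x-x_0$. Then
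\[
v=\kappa'x\Big(\frac{x_0}{y}+\frac{\kappa}{x-x_0}\Big),
\]
and $x_0\ne0$ since $v$ depends on $y$. Thus $B(x)\,0=\infty$, while $B(x)\,\infty$ is a non-constant function of $x$. Applying (\ref{LB}) to the point $0$ gives $B_{13}(x)\infty=B_{23}(v)\infty$. This contradicts the independence of $x$ and $v$, so the case does not occur.

\medskip\noindent\emph{Case} (iii). Here $\varphi(u)=\rho'+\kappa y(\varphi(x)-\rho)$ and $v=xy/u$. The degree condition gives $\varphi(0)=\rho'$ or $\varphi(\infty)=\infty$. The first alternative is impossible if $\rho'$ depends on $\mu$. If $\rho=\rho'=0$, inversion reduces it to the second. So we may take $\varphi$ affine, and $u$ is a linear combination of $xy$, $y$ and $1$. Inverting all the variables, we obtain
\begin{equation}\label{mult}
uv=xy,\qquad v=a+bx+cxy
\end{equation}
for some functions $a,b,c$ of $\lambda,\mu$. This map is quadrirational exactly when $abc\ne0$.

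\medskip
Both (\ref{aff}) and (\ref{mult}) have subclass [1:1]. In particular, there are no YB maps of subclass [1:2].

\subsection{Linear quad equations}

Both remaining cases have a conservation law (\ref{law}), and the potential (\ref{pot}) satisfies
\begin{equation}\label{lin}
f_2=af+bf_1+cf_{12}+e,\qquad abc\ne0 .
\end{equation}
For (\ref{mult}) we have $x=f_1/f$ and $e=0$. For (\ref{aff}) we have $x=f_1-t_1f$, and the symmetry requires
\begin{equation}\label{disp}
t_2=a+bt_1+ct_1t_2 .
\end{equation}
Solving (\ref{pot}) for $u,v$ in this case gives the formula in the row $L$. For that formula $u_yv_x=b+ac$, so it is quadrirational exactly when $abc(b+ac)\ne0$.

By Lemma \ref{potl} it remains to decide when (\ref{lin}) is consistent. Consistent linear equations were studied by Atkinson \cite{At}, who found two families. We give a direct proof of the statement needed here, which assumes no reversibility and includes the inhomogeneous term.

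\begin{prop}\label{linp}
Equation (\ref{lin}) with $e=0$ is consistent if and only if either $a,b,c$ are given by (\ref{abc}), or
\begin{equation}\label{deg}
a=p_2,\qquad b=-q_1p_2,\qquad c=q_1 .
\end{equation}
In the first case $b+ac\ne0$, and in the second $b+ac=0$. In the first case the admissible terms $e$ are those of (\ref{e}), up to a constant shift of $f$.
\end{prop}

\begin{proof}
Put $\ell=b_{23}+c_{23}a_{13}$ and $\ell'=b_{12}+a_{12}c_{13}$. Compute $f_3$ and $f_{23}$ from $f,f_1,f_{12},f_{123}$ along the two sequences of flips. Consistency is equivalent to
\begin{equation}\label{six}
\begin{aligned}
a_{13}&=a_{23}+\ell a_{12}, & \ell b_{12}&=b_{13}+c_{13}a_{23}, & \ell c_{12}&=c_{13}b_{23}-c_{23}b_{13},\\
c_{13}&=c_{12}+\ell'c_{23}, & \ell'b_{23}&=b_{13}+a_{13}c_{12}, & \ell'a_{23}&=a_{13}b_{12}-a_{12}b_{13},
\end{aligned}
\end{equation}
together with
\begin{equation}\label{two}
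\ell e_{12}=(1-c_{23})e_{13}-(1-c_{13})e_{23},\qquad
\ell'e_{23}=(1-a_{12})e_{13}-(1-a_{13})e_{12}.
\end{equation}
Let $D=\left(\begin{smallmatrix}b&a\\-c&1\end{smallmatrix}\right)$. The first, second and fourth equations of (\ref{six}) give
\begin{equation}\label{coc}
D_{23}D_{12}=(1-c_{23}a_{12})D_{13}.
\end{equation}

Suppose that $\det D=b+ac\equiv0$, so that $D=(a,1)^T(-c,1)$. Then (\ref{coc}) says that either $c_{23}a_{12}=1$, or $a_{13}=a_{23}$ and $c_{13}=c_{12}$. In both cases $a$ depends only on its second argument and $c$ only on its first. This is (\ref{deg}). Conversely, (\ref{deg}) gives $\ell=\ell'=0$ and satisfies (\ref{six}).

Suppose that $\det D\not\equiv0$. Fixing $\lambda_3$ in (\ref{coc}), we get $D_{\lambda\mu}=g_\mu g_\lambda^{-1}$ in $PGL_2$. Choose a point $k_0$ with $g_\lambda(k_0)\ne0,\infty$ for generic $\lambda$, and a coordinate $k$ with $k_0=\infty$. Then
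\[
g_\lambda(k)=t(\lambda)\,\frac{k-p(\lambda)}{k-q(\lambda)},\qquad
g_\mu(k)=a+b\,g_\lambda(k)+c\,g_\lambda(k)g_\mu(k).
\]
Solving this identity in $k$ for $a,b,c$ gives (\ref{abc}). The functions $p,q$ are non-constant because $ac\ne0$.

Conversely, for (\ref{abc}) the plane waves $\prod_i g_{\lambda_i}(k)^{n_i}$ satisfy the equation on all faces of the cube. Their initial data are $(1,g_{\lambda_1},g_{\lambda_1}g_{\lambda_2},g_{\lambda_1}g_{\lambda_2}g_{\lambda_3})$. Each entry has a new pole in $k$, so these vectors span $\C^4$. This proves consistency.

Finally, put $\delta=1-a-b-c$ and regard (\ref{two}) as a linear system for $(e_{12},e_{13},e_{23})$. A constant shift of $f$ shows that $e=\delta$ is a solution. By the fourth equation of (\ref{six}), the minor belonging to $e_{13},e_{23}$ is $\pm\delta_{12}$. If $\delta\not\equiv0$, it follows that
\[
e_{12}/\delta_{12}=e_{13}/\delta_{13}=e_{23}/\delta_{23}.
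\]
So $e/\delta$ is constant, and a shift of $f$ removes $e$.

If $\delta\equiv0$, adding $\sum_i n_iw_i$ to the solutions of the homogeneous equation produces the term $e$ of (\ref{e}), for arbitrary $w_i$. Conversely, let $e$ satisfy (\ref{two}). By (\ref{abc}), $a_{13}\ne a_{23}$, so $\ell\ne0$ and $a\not\equiv1$. Fix $\lambda_3$, and put $w_3=0$ and $w_i=-e_{i3}/(1-a_{i3})$ for $i=1,2$. Then (\ref{e}) reproduces $e_{13}$ and $e_{23}$. By the first equation of (\ref{two}) it also reproduces $e_{12}$.
\end{proof}

For (\ref{mult}) the proposition gives $M_I$ and $M_{II}$. For (\ref{aff}) only (\ref{abc}) is allowed, since $b+ac\ne0$. Moreover, (\ref{disp}) says that $k_0=g_\lambda^{-1}(t(\lambda))$ is constant. With this choice of $k_0$ the function $t$ in (\ref{abc}) is the one in (\ref{aff}). A constant shift of $f$ induces an equivalence, so we obtain $L$.

For (\ref{abc}) we have $D_{21}=D_{12}^{-1}$ in $PGL_2$. This says that two successive flips restore $f_1$, a property which survives the addition of $\sum_i n_iw_i$. So $M_I$ and $L$ are reversible. For (\ref{deg}), two flips send $f_1$ to
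\[
p_1(1-p_2q_2)f+p_1q_1p_2q_2\,f_1+q_2(1-p_1q_1)f_{12},
\]
which equals $f_1$ exactly when $pq\equiv1$. This completes the proof of Theorem \ref{class}. \qed

\begin{rem}
For subclass [1:1] our claim is that the list is complete, and we do not claim that its individual members are new. Linear parametric YB maps, in particular, are studied in \cite{BIKP}.
\end{rem}

\subsection{The converse of the symmetry method}

Each law in the last column of Table \ref{list} takes the form (\ref{law}) after a change of variable. The changes are $x/\sqrt\alpha$ for $F_I$, $\sqrt\alpha\,x$ for $F_{II}$, $\alpha x$ for $H_{II}$, $\sqrt{\alpha/\gamma}\,x$ for $F_{III}^\gamma$, and $x-\gamma/2$ for $F_V^\gamma$. The other rows need no change. The automorphism $\theta_\lambda$ is inversion in $G$ for the rows $F$, multiplication by $t(\lambda)$ for $L$, and the identity otherwise. Lemma \ref{potl} now gives the following.

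\begin{thm}\label{conv}
Every quadrirational YB map of $\CP\times\CP$ is equivalent to the map relating the edge invariants of a consistent multi-affine quad equation with symmetry group $\C$ or $\C^*$.
\end{thm}

In particular, any quadrirational map produced by Theorem \ref{red} from a group of arbitrary dimension is also produced by a one-parameter group of a suitable equation.

All rows of Table \ref{list} except $M_{II}$ require non-constant parameters. Taking $\Lambda$ to be a point and rescaling the variables in $M_{II}$, we can answer Drinfeld's original question within this class.

\begin{cor}
Up to M\"obius conjugation, the quadrirational solutions of (\ref{YB}) without parameters are
\[
v=1+\tau x(y-1),\qquad u=xy/v,\qquad \tau\in\C^*.
\]
Such a solution is reversible exactly when $\tau=1$.
\end{cor}

\section{Perspectives}

Our classification follows the convention of \cite{ABS1} and leaves out the triangular maps, for which $u$ does not depend on $y$ or $v$ does not depend on $x$. It also assumes that $\Lambda$ is irreducible. Reducible parameter spaces lead to triples of different maps satisfying (\ref{YB}), and these may mix the subclasses.

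The main open question concerns multi-field equations. Proposition \ref{gen} applies to them whenever a frame exists, but Lemma \ref{free} and the whole of section \ref{s4} rely on the geometry of $PGL_2$. Does every quadrirational YB map of $\mathbb{CP}^n\times\mathbb{CP}^n$ come from a consistent $n$-field equation and its symmetry group?

\end{document}
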